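# Fully-Dynamic Submodular Cover with Optimal Worst-Case Recourse

Claude

*Autonomous unpublished manuscript*

## Abstract

In fully-dynamic submodular cover, monotone submodular functions $g_t$ on a ground set $\mathcal N$ arrive and depart. An algorithm must keep a cheap set covering their sum $f^{(t)}$ while changing few elements. For integer-valued functions, Gupta and Levin obtained competitive ratio $e^2(1+\ln f_{\max})$ with amortized recourse $O(g_t(\mathcal N)\log(c_{\max}/c_{\min}))$. They removed the dependence on costs only for 3-increasing functions.

We remove it for all monotone submodular functions, and our bound holds at every step. Our deterministic algorithm has ratio $(2+\epsilon)\ln f_{\max}+O_\epsilon(1)$ and worst-case recourse $O_\epsilon(g_t(\mathcal N))$. A variant has the optimal leading term $(1+\epsilon)\ln f_{\max}$, and meets the recourse bound of Gupta and Levin in the worst case. For weighted set cover, this variant has constant worst-case recourse.

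## 1 Introduction

An instance of submodular cover consists of a monotone submodular function $f:2^{\mathcal N}\to\mathbb Z_+$ and positive costs $c$. The goal is a cheapest set $S$ with $f(S)=f(\mathcal N)$. The greedy algorithm has ratio $1+\ln f_{\max}$, where $f_{\max}=\max_u f(u)$ [Wol82]. No polynomial-time algorithm has a smaller leading constant unless P = NP [DS14].

Gupta and Levin [GL20] introduced the fully-dynamic version. At step $t$, one function $g_t$ enters or leaves an active set $G^{(t)}$, and the algorithm outputs a cover $S_t$ of $f^{(t)}=\sum_{g\in G^{(t)}}g$. The *recourse* of the step is $|S_t\triangle S_{t-1}|$. Their main theorem gives ratio $e^2(1+\ln f_{\max})$ with total recourse
$$O\Big(\sum_t g_t(\mathcal N)\cdot\log\frac{c_{\max}}{c_{\min}}\Big).$$
For functions with nonnegative mixed third derivatives (3-increasing functions), they remove the logarithm at ratio $O(\log f(\mathcal N))$.

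This leaves three gaps for general functions: the recourse depends on the costs, it is only amortized, and the leading constant exceeds the offline one.

### 1.1 Our Results

Our main theorem closes the first two gaps and narrows the third.

**Theorem 1.1 (Informal).** *For every $\epsilon>0$, a deterministic algorithm for fully-dynamic submodular cover has ratio $(2+\epsilon)\ln f^{(t)}_{\max}+O_\epsilon(1)$ and recourse $O_\epsilon(g_t(\mathcal N))$ at every step $t$.*

The recourse is optimal up to a constant factor, since the arrival of $g(S)=|S\cap X|$ can force $|X|=g(\mathcal N)$ purchases. With different parameters, the same algorithm attains the offline constant.

**Theorem 1.2 (Informal).** *For every $\epsilon>0$, a deterministic algorithm has ratio $(1+\epsilon)\ln f^{(t)}_{\max}+O_\epsilon(1)$ and, at every step $t$, recourse*
$$O_\epsilon\Big(g_t(\mathcal N)\cdot\min\Big\{g_t(\mathcal N),\ 1+\log\frac{c_{\max}}{c_{\min}}\Big\}\Big).$$

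Thus all three gaps close when the cost ratio or the values $g_t(\mathcal N)$ are bounded. For weighted set cover we have $g_t(\mathcal N)=1$. There we get $O_\epsilon(1)$ worst-case recourse at ratio $(1+\epsilon)\ln\Delta+O_\epsilon(1)$, where $\Delta$ is the largest number of active elements in a set.

We do not know whether the ratio of Theorem 1.2 and the recourse of Theorem 1.1 can be achieved together in general. Our hidden constants are large, so the ratio beats $e^2(1+\ln f_{\max})$ only for large $f_{\max}$. The running time is polynomial in $|\mathcal N|$, $\log(c_{\max}/c_{\min})$ and $\sum_t g_t(\mathcal N)$.

### 1.2 Techniques and Overview

As in [GKKP17], we arrange the solution in levels, with level $\ell$ working at cost scale $\beta^\ell$. An element $u$ at level $\ell$ pays a *rent* of $1+c(u)\beta^{-\ell}$, whose first term accounts for recourse. Each level balances rent against a weighted measure of what remains uncovered. The recourse caused by a function is roughly the total weighted mass it brings to all levels.

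**Removing the costs.** In set cover, an element can be given full weight at the scale of its cheapest set and geometrically less below it [GKKP17]. A general function has no such pieces. The substitute in [GL20], based on mutual coverage, is what requires 3-increasing functions.

We instead create one *job* for each cost class of $g$, by contracting all cheaper elements. Jobs are submodular, but each may carry nearly all the mass of $g$. So a job that lies $d$ classes below the average cost of $g$ gets weight only $d^{-1-\Theta(\epsilon)}$ at its own scale, which is summable. Its weight then climbs, reaching full strength at a scale $d^{1-\epsilon}$ times higher. A job that would become too heavy on the way is switched off by buying its own cheap elements as a *bundle*.

The delay overcharges some elements of the optimum by a factor $d^{1-\epsilon}$. This factor is added to the competitive ratio, and only $d=O(\log f_{\max})$ matters, so it is a lower-order term. The rate of the climb is the source of the constant $2$.

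**Worst-case recourse.** We use the scheduling ideas that Paul and Solomon [PS26] developed for set cover. High levels are repaired first. An unwanted element rises in small steps and keeps its old priority until it is useful again. The analysis uses one potential for each tail of levels.

**Keeping the leading constant.** Rebuilding a level requires holding its old and new contents together, which doubles its cost. We therefore split each level into $1/\epsilon$ *parts* and replace one part at a time. The objective of a level scores every subset of its parts, in the spirit of non-oblivious local search [FW14]. This makes each part do only its share of the work.

### 1.3 Related Work

**Submodular Cover.** We know of no earlier improvement to the recourse bound of [GL20] for general functions. Banihashem et al. [BGH+24] study updates to the ground set, with bicriteria guarantees. The chasing results of [BBLS23, BNW25] compare recourse with that of an offline algorithm, whereas our bounds are absolute.

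**Dynamic Set Cover.** Gupta, Krishnaswamy, Kumar and Panigrahi [GKKP17] obtained ratio $O(\log n)$ with constant amortized recourse, and constant worst-case recourse in exponential time. Solomon and Uzrad obtained ratio $(1+\epsilon)\ln n$ with logarithmic amortized recourse [SU23], and ratio $(2+\epsilon)\ln n$ with worst-case recourse $O_\epsilon(c_{\max}/c_{\min})$ [SU26]. Polylogarithmic worst-case recourse appears in [BCP26] for unit costs and in [BCFP26] for polynomially bounded costs.

Paul and Solomon [PS26] obtained ratio $O(1+\log\Delta)$ with constant worst-case recourse for arbitrary costs. They report that their ratio can be brought to about $50\ln n$, and ask for $(1+\epsilon)\ln n$ with the same recourse and update time. Theorem 1.2 gives this ratio and recourse, but not their fast update time.

### 1.4 Notation and Preliminaries

We write $g(A\mid B)=g(A\cup B)-g(B)$. Each $g$ is nonzero, has $g(\emptyset)=0$, and is given by a value oracle. A function that returns after leaving is treated as new.

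From now on functions may be real-valued. We assume a known lower bound $f_{\min}>0$ on the nonzero marginals $g(u\mid S)$ of the individual functions, and **scale so that $f_{\min}=1$**. Integer-valued functions need no scaling. (In [GL20], $f_{\min}$ refers to marginals of the sums $f^{(t)}$, which can be larger.)

A *deficit function* is a nonnegative, nonincreasing set function $r$ whose *gains* $r(T)-r(T+u)$ are nonincreasing in $T$. Nonnegative combinations of deficit functions are deficit functions. Telescoping gives
$$r(T)\le r(T\cup P)+\sum_{u\in P}\big(r(T)-r(T+u)\big),\tag{1.1}$$
$$\sum_{u\in T'\setminus T}\big(r(T'-u)-r(T')\big)\le r(T)\qquad\text{for }T\subseteq T'.\tag{1.2}$$

Given positive additive weights $\rho$, the *price* of an item is its weight divided by its current gain. The *greedy set* for $(r,\rho)$ is built from $\emptyset$ by adding an item of least price for as long as that price is below $1$. We use the standard greedy analysis in the following form.

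**Lemma 1.3.** *For every set $P$ and every $H\ge1$, the greedy set $A$ satisfies*
$$\rho(A)+r(A)\le\rho(P)\ln H+r(P)+r(\emptyset)/H.$$

*Proof.* The prices of successive picks are nondecreasing. For $z\in(0,1]$, let $A_z$ consist of the items picked at price below $z$. Then $\int_0^1 r(A_z)\,dz=r(A)+\rho(A)$. Every item $u$ has gain at most $\rho(u)/z$ at $A_z$, so (1.1) gives $r(A_z)\le r(P)+\rho(P)/z$. Use this for $z\ge1/H$, and use $r(A_z)\le r(\emptyset)$ otherwise. ∎

**Parameters.** Let $\epsilon=1/q$ for an integer $q\ge4$. The algorithm has two modes:

- **mode (a):** $\alpha=1+3\epsilon$ and $\gamma=1-\epsilon$, so that $\alpha\gamma>1$;
- **mode (b):** $\alpha=\epsilon$ and $\gamma=0$.

We take $\beta$ sufficiently large in terms of $\epsilon$, and set
$$\lambda=\ln\beta,\qquad\Gamma=(\lambda\beta^{1+\alpha})^{1/q},\qquad m=1+\lceil q\log_2\Gamma\rceil.$$
In particular $\beta\ge q$, $\beta^\alpha\ge2$, $\lambda\ge4$ and $(1+1/\Gamma)^q\le3/2$. Last, we take $K$ sufficiently large in terms of $\epsilon$ and $\beta$.

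In the proofs, constants in $O(\cdot)$ depend only on $\epsilon$. Constants in $O_\beta(\cdot)$ may also depend on $\beta$. Neither depends on $K$. For a sequence $(a_\ell)_{\ell\in\mathbb Z}$ we write $\|a\|=\sum_\ell\beta^\ell a_\ell$.

## 2 Splitting a Function by Cost

### 2.1 Jobs and Bundles

The *class* of an element is $k(u)=\lceil\log_\beta c(u)\rceil$. Let $\ell^*$ be the largest class, and let $\mathcal N_{<k}$ contain the elements of class below $k$.

Given $g$, scan $\mathcal N$ in nondecreasing order of cost, and let $w_u$ be the marginal of $u$ given its predecessors. Define
$$M_g=\sum_uw_u=g(\mathcal N),\qquad Y_g=\sum_uw_uc(u),\qquad\kappa_g=\lceil\log_\beta(Y_g/M_g)\rceil.$$
For each class $k$ containing an element with $w_u>0$, create a *job* $j$ with $k_j=k$, and let $B_j$ be the set of these elements. The *depth*, *peak* and *weights* of $j$ are
$$d_j=\max\{1,\kappa_g-k_j\},\qquad p_j=k_j+\lfloor\gamma\log_\beta d_j\rfloor,\qquad\theta_{j,\ell}=2\lambda\,\beta^{\alpha(\ell-p_j)}\,\mathbf 1[\ell\le p_j].$$
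The *volume* $\mu_g$ is $M_g$ in mode (a). In mode (b) it is $M_g$ times the number of jobs of $g$.

An *item* is an element or a *bundle* $b_j$. An element has size $\sigma(u)=1$. The bundle $b_j$ stands for the elements of $B_j$, and has size $|B_j|$, cost $c(B_j)$ and class $k_j$. The items *allowed* at level $\ell\in\mathbb Z$ are all elements, together with the bundles of active jobs with $k_j\le\ell$.

The *rent* of an item at level $\ell$ is $\rho_\ell(u)=\sigma(u)+c(u)\beta^{-\ell}$. Thus
$$c(u)\le\beta^\ell\rho_\ell(u),\qquad\text{and}\qquad\rho_\ell(u)\le2\sigma(u)\ \text{ if }\ell\ge k(u).\tag{2.1}$$

For a set $T$ of items and a job $j$ of $g$, let
$$y_j(T)=g\big(\mathcal N\mid\mathcal N_{<k_j}\cup(T\cap\mathcal N)\big),\qquad\delta_j(T)=y_j(T)\cdot\mathbf 1[b_j\notin T].$$
Both are deficit functions. So is $r_\ell=\sum_j\theta_{j,\ell}\,\delta_j$, where the sum is over active jobs. Note that $r_{\ell+1}\le\beta^\alpha r_\ell$.

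We say that $T$ *serves* $j$ if $b_j\in T$ or $g(B_j\mid\mathcal N_{<k_j}\cup(T\cap\mathcal N))=0$.

**Lemma 2.1.** *If every job of $g$ is served by a set of items whose elements all lie in $S$, then $g(S)=g(\mathcal N)$.*

*Proof.* Fix $k$. Let $B=B_j$ if $g$ has a job $j$ of class $k$, and let $B=\emptyset$ otherwise. By hypothesis $g(B\mid\mathcal N_{<k}\cup S)=0$. The other elements of class $k$ have $w_u=0$, so $g(\mathcal N_{<k+1}\mid\mathcal N_{<k}\cup B)=0$. Hence $g(S\cup\mathcal N_{<k+1})=g(S\cup\mathcal N_{<k})$ for every $k$. ∎

**Lemma 2.2.** *The jobs of a function $g$ satisfy:*

1. $\sum_j|B_j|\le M_g$.
2. *$p_j\le\ell^*$. Also, for every integer $i\ge0$, if $k_{j'}\ge k_j+2i$ then $p_{j'}\ge p_j+i$.*
3. *$\sum_j\theta_{j,\ell}\le8\lambda$ for every $\ell$.*
4. $\sum_j\sum_{\ell\le k_j}\theta_{j,\ell}\,y_j(\emptyset)=O_\beta(\mu_g)$.

*Proof.* Item 1 holds because each nonzero $w_u$ is at least $1$.

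For item 2, we have $p_j\le\max\{k_j,\kappa_g\}\le\ell^*$. Raising the class by one or two divides the depth by at most $3<\beta$, so it lowers $\lfloor\gamma\log_\beta d\rfloor$ by at most one. Hence the peak is nondecreasing in the class, and rises at least once in every two steps. In particular at most two jobs share a peak, which gives item 3.

The sum in item 4 is at most $4\lambda\sum_j\beta^{-\alpha(p_j-k_j)}y_j(\emptyset)$. Since $y_j(\emptyset)\le M_g$, this settles mode (b). In mode (a), a job with $k_j\le\kappa_g$ contributes $O_\beta(M_gd_j^{-\alpha\gamma})$, and these terms are summable because $\alpha\gamma>1$. A job with $k_j>\kappa_g$ has
$$y_j(\emptyset)=\sum_{k(u)\ge k_j}w_u\le Y_g\beta^{1-k_j}\le M_g\beta^{\kappa_g+1-k_j},$$
and these terms sum to at most $2M_g$. ∎

### 2.2 Comparing with the Optimum

Fix a step $t$. Let $\mathrm{Opt}$ be a cheapest cover of $f^{(t)}$, and let $\Delta=\max\{1,f^{(t)}_{\max}\}$.

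**Lemma 2.3.** *There are sets $P_\ell\subseteq\mathrm{Opt}$ such that the numbers $Z_\ell=\rho_\ell(P_\ell)+r_\ell(P_\ell)$, evaluated with the jobs of $G^{(t)}$, satisfy*
$$\lambda\|Z\|\le\big(\ln\Delta+O_\beta((1+\ln\Delta)^\gamma)\big)\,c(\mathrm{Opt}).$$

*Proof.* Let $\Lambda=1+2\log_\beta\Delta$, and let $P_\ell$ contain those $o\in\mathrm{Opt}$ with
$$k(o)-\log_\beta\Delta\le\ell\le k(o)+\gamma\log_\beta\Lambda.$$
The sum of $\beta^\ell\rho_\ell(o)=c(o)+\beta^\ell$ over this range is at most $(\log_\beta\Delta+O_\beta(\Lambda^\gamma))\,c(o)$. It remains to show that $\sum_\ell\beta^\ell r_\ell(P_\ell)=O_\beta(c(\mathrm{Opt}))$.

First consider a job $j$ of $g$ with $d_j\le\Lambda$. By (1.1),
$$\delta_j(P_\ell)\le\sum_{o\in\mathrm{Opt}\setminus P_\ell}g(o\mid\mathcal N_{<k_j}).$$
Suppose the term of $o$ and the weight $\theta_{j,\ell}$ are both nonzero. Then $k_j\le k(o)$, so $\ell\le p_j\le k(o)+\gamma\log_\beta\Lambda$. As $o\notin P_\ell$, we must have $\beta^\ell<\beta c(o)/\Delta$. By Lemma 2.2(3), $o$ contributes at most $8\lambda\Delta$ at each such level, summed over all these jobs. Weighting by $\beta^\ell$ and summing gives $O_\beta(c(o))$.

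A job of $g$ with $d_j>\Lambda$ contributes at most
$$\sum_\ell\beta^\ell\theta_{j,\ell}M_g\le4\lambda M_g\beta^{p_j}\le4\lambda M_g\beta^{\kappa_g}d_j\beta^{-d_j}\le4\lambda\beta\,Y_g\,\beta^{-d_j/2}.$$
These jobs have distinct depths, so together they contribute $O_\beta(Y_g/\Delta)$. Finally,
$$Y_g=\int_0^\infty g\big(\mathcal N\mid\{u:c(u)\le z\}\big)\,dz\le\int_0^\infty\sum_{o\in\mathrm{Opt}:\,c(o)>z}g(o)\,dz=\sum_{o\in\mathrm{Opt}}g(o)c(o).$$
Hence $\sum_gY_g\le\Delta\,c(\mathrm{Opt})$. ∎

## 3 Submodular Cover with Worst-Case Recourse

### 3.1 The Algorithm

We now prove the formal version of Theorems 1.1 and 1.2. Recall that $f_{\min}=1$.

**Theorem 3.1.** *For every $\epsilon>0$ there are deterministic algorithms for fully-dynamic submodular cover with the following guarantees at every step $t$.*

- *(a) Ratio $(2+\epsilon)\ln\Delta+O_\epsilon(1)$ and recourse $O_\epsilon(g_t(\mathcal N))$.*
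- *(b) Ratio $(1+\epsilon)\ln\Delta+O_\epsilon(1)$ and recourse $O_\epsilon\big(g_t(\mathcal N)\min\{g_t(\mathcal N),1+\log(c_{\max}/c_{\min})\}\big)$.*

*The number of oracle calls and arithmetic operations up to step $t$ is polynomial in $|\mathcal N|$, $\log(c_{\max}/c_{\min})$ and $\sum_{s\le t}g_s(\mathcal N)$.*

**The state.** The algorithm stores *copies* of items, possibly several of the same item. A copy *loads* the elements of its item one at a time, and is *complete* once it has loaded all of them. The output is the set of elements currently loaded by some copy.

Each level $\ell$ has $q$ *parts* $A_{\ell,1},\dots,A_{\ell,q}$, initially empty. A copy either lies in a part or is *loose*. A loose copy has a *position* $x\in\frac1m\mathbb Z$, an integer *home* $\eta$, and a fixed *ceiling* $\bar\eta$. When a copy of $u$ is *released* from a part of level $\ell$, it becomes loose with $x=\eta=\ell$ and $\bar\eta=\max\{\ell,k(u)\}$.

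For a loose copy at position $x$, define
$$\nu=\min\{\lfloor x\rfloor,\bar\eta\},\qquad\mathrm{toll}=\frac{\epsilon}{20m}\,\rho_\nu(u)\,\beta^{-(\lfloor x\rfloor-\nu)/2}.$$
We will always have $\eta\le\nu\le x$.

The *context* $C_x$ is the set of items that have a complete copy in a part of level at most $x$, or a loose copy at position at most $x$.

**The objective of a level.** For $I\subseteq[q]$, let $A_{\ell,I}$ be the set of items in the parts indexed by $I$, whether complete or not. For $x=\ell-1+i/m$ with $0\le i<m$, define
$$R^x(T)=2^{i+1-m}\sum_{\emptyset\ne I\subseteq[q]}\Gamma^{|I|-q}\,r_\ell(T\cup A_{\ell,I}),\qquad R_\ell=\sum_{x\in[\ell-1,\ell)}R^x(C_x).$$
The geometric weights on positions ensure that a rising copy is withdrawn from level $\ell$ gradually.

The coefficients in $R^x$ sum to at most $\frac32\cdot2^{i+1-m}$, so those in $R_\ell$ sum to at most $3$. The *leading term* of $R_\ell$ has coefficient $1$ and equals $r_\ell(U_\ell)$, where
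$$U_\ell=C_{\ell-1/m}\cup A_{\ell,[q]}.$$

Let $R_{\ell,a}(T)$ be the sum of the terms of $R_\ell$ with $a\in I$, evaluated with $T$ in place of $A_{\ell,a}$. This is a deficit function of $T$. Put
$$V_{\ell,a}(T)=\rho_\ell(T)+R_{\ell,a}(T).$$
The *loss* of a loose copy at position $x$ is the increase in $R^x(C_x)$ caused by moving it to $x+1/m$. That move changes no other context.

**The moves.** There are four kinds of moves at level $\ell$.

1. **Load.** An incomplete copy in a part of level $\ell$ loads one more element.
2. **Add.** If an allowed item $u$ has gain at least $\lambda\rho_\ell(u)$ for $R_{\ell,a}$ at $A_{\ell,a}$, put a new copy of $u$ in $A_{\ell,a}$.
3. **Walk.** A loose copy with home $\ell$ does one of the following.
   - If $x=\ell^*+1$, it *unloads* one element, and disappears once it has none.
   - Otherwise, if its loss is at most its toll, it *advances* to $x+1/m$.
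   - Otherwise, if $\eta<\nu$, it *settles* by setting $\eta=\nu$.
4. **Replace.** Let $A'$ be the greedy set for $(R_{\ell,a},\rho_\ell)$ over the allowed items. If $V_{\ell,a}(A_{\ell,a})>(1+\epsilon)V_{\ell,a}(A')$, release all copies in $A_{\ell,a}$ and fill the part with new copies of the items of $A'$.

Copies created by Add and Replace start with nothing loaded.

> **Algorithm 1.** At step $t$:
>
> 1. If $g_t$ arrives, activate its jobs and put a complete copy of each $b_j$ in $A_{k_j,1}$. If $g_t$ departs, deactivate its jobs.
> 2. Find the highest level with an available move. Make a move there of the first available kind in the order Load, Add, Walk, Replace.
> 3. Repeat line 2 until no move is available, or until these moves have included $\lceil K\mu_{g_t}\rceil$ loads and unloads in total.

Lemma 3.9 shows that this loop terminates. A *moment* is a state between consecutive events, where an event is an update (line 1) or a move. A level is *saturated* if no Load or Add is available there. A moment is *$\ell$-quiet* if no move is available at any level $s\ge\ell$.

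Above level $\ell^*$ we have $r_\ell\equiv0$, the parts are empty, and there are no homes. So every moment is $\ell$-quiet for $\ell>\ell^*$.

**Observation 3.2.** *If level $\ell$ is saturated, then $U_\ell\subseteq C_\ell$. For an integer $\ell\le\ell^*$, the context $C_\ell$ loses an item only when a copy advances from position $\ell$. Level $\ell$ is saturated just before and just after such a move.*

Indeed, the advancing copy has home at most $\ell$, so a Load or Add at level $\ell$ would take precedence. The move itself does not affect $R_\ell$.

**Lemma 3.3.** *The output always covers every active function.*

*Proof.* By Lemma 2.1, it suffices to show that $C_{p_j}$ always serves $j$. This holds when $j$ arrives. By Observation 3.2, it remains to show that $U_{p_j}$ serves $j$ whenever level $p_j$ is saturated.

If it does not, then $b_j\notin U_{p_j}$, and some $u\in B_j$ has gain at least $1$ for $\delta_j$ at $U_{p_j}$. Adding $u$ to a part lowers the leading term by at least $\theta_{j,p_j}=2\lambda\ge\lambda\rho_{p_j}(u)$. So an Add is available, a contradiction. ∎

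### 3.2 Bounding the Cost

We start with a single level. At any moment, define
$$\zeta_\ell=\min_P\big\{\rho_\ell(P)+r_\ell(C_{\ell-1}\cup P)\big\},\qquad F_\ell=\Gamma^{-q}\,r_\ell(C_{\ell-1}),$$
where $P$ ranges over sets of allowed items. Let $\omega=1+\ln(q\lambda\Gamma)$.

**Lemma 3.4 (Each Part is Cheap).** *Suppose level $\ell$ is saturated.*

1. *$R_\ell\le q\lambda\zeta_\ell$ and $F_{\ell+1}\le q\zeta_\ell/\beta$.*
2. *The greedy set $A'$ for any part $a$ has $V_{\ell,a}(A')\le\omega\zeta_\ell+F_\ell$.*
3. *If no Replace is available at level $\ell$, then $V_{\ell,a}(A_{\ell,a})\le(1+\epsilon)(\omega\zeta_\ell+F_\ell)$ for all $a$.*

*Proof.* Let $P$ attain $\zeta_\ell$. Then $R_{\ell,a}(P)\le3r_\ell(C_{\ell-1}\cup P)$. No Add is available, so (1.1) gives
$$R_{\ell,a}(A_{\ell,a})\le R_{\ell,a}(P)+\lambda\rho_\ell(P)\le\lambda\zeta_\ell.$$
Every term of $R_\ell$ occurs in some $R_{\ell,a}(A_{\ell,a})$, so $R_\ell\le q\lambda\zeta_\ell$. Also $F_{\ell+1}\le\Gamma^{-q}\beta^\alpha r_\ell(U_\ell)\le R_\ell/(\lambda\beta)$. This proves item 1.

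Emptying part $a$ turns the term of $I\ni a$ into $\Gamma$ times the term of $I\setminus\{a\}$. Treating $I=\{a\}$ separately, we get
$$R_{\ell,a}(\emptyset)\le\Gamma(R_\ell+2F_\ell).$$
Lemma 1.3 with $H=q\lambda\Gamma\ge e^3$ now gives $V_{\ell,a}(A')\le\zeta_\ell\ln H+\zeta_\ell+F_\ell$. This is item 2, and item 3 follows. ∎

Now fix a step $t$, and take $P_\ell$ and $Z_\ell$ from Lemma 2.3. The *window* $W_\ell$ runs from the last $\ell$-quiet moment to the end of step $t$. It is well defined because the initial moment is $\ell$-quiet, and $W_\ell\subseteq W_{\ell-1}$. Define two quantities:

- $D_\ell$ is the total volume of the updates in $W_\ell$.
- $X_\ell$ is the total rent of the copies created by Add moves at level $\ell$ in $W_\ell$.

The sequence $D$ is nonincreasing, bounded, and zero above $\ell^*$. Hence $\|D\|<\infty$.

Only the first event of $W_\ell$ can be a move at a level below $\ell$. That event is not a settle, since a settle would leave the next moment $\ell$-quiet as well.

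Call a function, and its jobs, *surviving* if it belongs to $G^{(t)}$, and *doomed* otherwise. A doomed function that is active during $W_\ell$ departs during $W_\ell$. So these functions have total volume at most $D_\ell$.

**Lemma 3.5.** *The following hold.*

1. *Throughout $W_\ell$, we have $\zeta_s\le Z_s+O_\beta(D_\ell)$ for every level $s$.*
2. *Throughout $W_\ell$, we have $F_\ell\le qZ_{\ell-1}/\beta+O_\beta(D_{\ell-1})$.*
3. *At the start of $W_\ell$, we have $\sum_{s\ge\ell}\zeta_s\le\sum_{s\ge\ell}Z_s+O_\beta(D_\ell)$.*

*Proof.* For item 1, take $P_s$ together with the bundles of the active doomed jobs with $k_j<s$. These bundles have rent at most $2D_\ell$. The other doomed jobs contribute $O_\beta(D_\ell)$ to $r_s$, by Lemma 2.2(4).

For item 2, go back to the most recent moment at which level $\ell-1$ was saturated. This moment lies in $W_{\ell-1}$, and there the bound follows from Lemma 3.4(1) and item 1. Since then $C_{\ell-1}$ has lost no item, so only arrivals have increased $F_\ell$. A new job contributes only if $\ell\le k_j$, because otherwise $b_j\in C_{\ell-1}$. Lemma 2.2(4) bounds the increase.

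For item 3, use item 1 for $s=\ell$. For the higher levels, use
$$\zeta_{s+1}\le Z_{s+1}+\beta^\alpha\sum_{j\text{ doomed}}\theta_{j,s}\,\delta_j(C_s).$$
It then suffices to show, for each active function $g$, that
$$\sum_{j\text{ of }g}\ \sum_{s\ge\ell}\theta_{j,s}\,\delta_j(C_s)=O_\beta(\mu_g).$$
Lemma 2.2(4) handles the terms with $s\le k_j$. Suppose job $j$ has other nonzero terms, and let $s_j\le p_j$ be the level of the last one. Level $s_j$ is saturated, and $b_j$ is allowed there. Since adding $b_j$ is not an available move,
$$\theta_{j,s_j}\,y_j(C_{s_j})\le\theta_{j,s_j}\,\delta_j(U_{s_j})\le\lambda\rho_{s_j}(b_j)\le2\lambda|B_j|.$$
For $s\le s_j$, the contexts are nested, so
$$\delta_j(C_s)\le y_j(C_{s_j})+\big(y_j(C_s)-y_j(C_{p_j})\big).$$
Multiply by $\theta_{j,s}$ and sum over $s$ and $j$. The first summands total at most $4\lambda M_g$. Writing $s=p_j-i$, the second summands total at most
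$$2\lambda\sum_{i\ge1}2^{-i}\sum_j\big(y_j(C_{p_j-i})-y_j(C_{p_j})\big).$$
If $k_{j'}\ge k_j+2i$, then $y_{j'}(C_{p_{j'}-i})\le y_j(C_{p_j})$ by Lemma 2.2(2). So within each residue class of $k_j$ modulo $2i$, the inner sum telescopes to at most $M_g$. The whole expression is at most $8\lambda M_g$. ∎

We turn to loose copies. A copy at position $x$ with positive loss is the only copy that puts its item in $C_x$. If $x$ is not an integer, (1.2) therefore gives
$$\sum_{\text{copies at }x}\mathrm{loss}\le R^x(C_{x-1/m})=2R^{x-1/m}(C_{x-1/m}).\tag{3.1}$$
If $x=s$ is an integer and level $s$ is saturated, it gives
$$\sum_{\text{copies at }s}\mathrm{loss}\le R^s(U_s)\le\tfrac32\cdot2^{1-m}\beta^\alpha r_s(U_s)\le\frac{2R_s}{\lambda\beta}.\tag{3.2}$$
Both bounds also hold when every quantity is restricted to the surviving jobs.

**Lemma 3.6 (Stuck Copies are Cheap).** *There is a nonnegative sequence $L$ with $\|L\|\le\|Z\|$ such that the following holds. Consider a moment of $W_\ell$ at which no Load, Add or Walk is available at levels $s\ge\ell$. Then the loose copies with home $\eta\ge\ell$ satisfy*
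$$\sum\rho_\eta(u)\le L_\ell+O_\beta(D_\ell).$$

*Proof.* Each such copy has $\eta=\nu$, and its loss exceeds its toll. With $s=\lfloor x\rfloor$, this says
$$\rho_\eta(u)\le20qm\,\beta^{(s-\eta)/2}\cdot\mathrm{loss}.\tag{3.3}$$

We first bound the share of the losses due to surviving jobs. Restricting to these jobs only lowers gains. So the proof of Lemma 3.4(1), with $P=P_s$, bounds their share of $R_s$ by $q\lambda Z_s$ for every $s\ge\ell$. By (3.1) and (3.2), their share of the losses at positions in $[s,s+1)$ is at most $2q\lambda(Z_{s+1}+Z_s/\beta)$. Their total contribution to the right sides of (3.3) is thus at most
$$L_\ell:=40q^2m\lambda\sum_{s\ge\ell}\beta^{(s-\ell)/2}\big(Z_{s+1}+Z_s/\beta\big).$$
We have $\|L\|\le160q^2m\lambda\|Z\|/\beta\le\|Z\|$ for large $\beta$, because $m\lambda=O(\ln^2\beta)$.

Say that a doomed function $g$ *touches* a copy if its jobs contribute to the loss of that copy. The touched copies are copies of distinct items. Each is a bundle of $g$, or an element $u$ with $g(u\mid(C_x\cap\mathcal N)-u)\ge1$. Listing these elements by position shows that their marginals sum to at most $M_g$. Hence the copies touched by $g$ have total size at most $2M_g$. By Lemma 2.2(3), $g$ contributes at most $12\lambda M_g$ to the losses of copies of elements.

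By (2.1), the touched copies with $\eta\ge k(u)$ have total rent $O(D_\ell)$. This case includes all touched bundles. Every other touched copy is an element with $\eta<\bar\eta$, and so has $\eta=s$. Apply (3.3) to these copies and to the untouched ones. The doomed jobs contribute $O_\beta(D_\ell)$, and the surviving jobs at most $L_\ell$. ∎

**Lemma 3.7.** *At the end of step $t$,*
$$c(S_t)\le\big((q+1)(1+\epsilon)\omega+O(1)\big)\|Z\|+\|X\|+O_\beta(\|D\|).$$

*Proof.* Assign each copy to the level of its part, or to its home if it is loose. We bound the total rent $\rho_\ell$ of the copies assigned to level $\ell$.

Consider the moment just before the last Replace at level $\ell$ in $W_\ell$, or the start of $W_\ell$ if there is none. Lemma 3.6 applies at that moment. No copy settles into home $\ell$ during $W_\ell$. So a copy assigned to level $\ell$ at the end is of one of three types:

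- it was already loose with home $\ell$ at that moment;
- it belonged to the part released by that Replace;
- it lies in one of the $q$ current parts.

The last two types involve at most $q+1$ parts. Each began as the contents of a part at the start of $W_\ell$, or as a greedy set installed during $W_\ell$. In both cases Lemmas 3.4 and 3.5 bound its initial rent. Afterwards, Add moves contributed rent at most $X_\ell$ in total, and arrivals at most $2D_\ell$. The rent assigned to level $\ell$ is therefore at most
$$(q+1)(1+\epsilon)\big(\omega Z_\ell+qZ_{\ell-1}/\beta\big)+L_\ell+X_\ell+O_\beta(D_{\ell-1}).$$
Multiply by $\beta^\ell$, sum over $\ell$, and apply (2.1). ∎

### 3.3 Bounding the Recourse

By construction, step $t$ changes at most $M_{g_t}+\lceil K\mu_{g_t}\rceil$ elements. We must show that this budget keeps the error terms $\|X\|$ and $\|D\|$ small.

Give each level $s$ a potential equal to the sum of three terms:

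- $R_s+\sum_a\rho_s(A_{s,a})$;
- $\epsilon/4$ for each element that a copy in one of its parts has yet to load;
- for each loose copy with home $s$, its *reserve*.

The reserve of a copy at position $x$ is $\epsilon/4$ for each element it still has loaded, plus the sum of its tolls at all positions in $[x,\ell^*+1)$. Let $\Phi_\ell$ be the total potential of the levels $s\ge\ell$.

Every loose copy satisfies
$$\text{reserve}\le\tfrac\epsilon2\,\rho_\eta(u).\tag{3.4}$$
Indeed, if $\eta\le s<\bar\eta$, then $u$ is an element of class above $s$, so $\rho_s(u)\le2c(u)\beta^{-s}$. The tolls thus sum to at most
$$\frac\epsilon{20}\Big(\sum_{s\ge\eta}2c(u)\beta^{-s}+2\rho_{\bar\eta}(u)\Big)\le\frac\epsilon4\rho_\eta(u).$$
The loaded elements add at most $\frac\epsilon4\sigma(u)\le\frac\epsilon4\rho_\eta(u)$.

> **Properties of $\Phi_\ell$:**
>
> **(I)** The arrival of $g$ raises $\Phi_\ell$ by $O_\beta(\mu_g)$.
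>
> **(II)** A departure does not raise $\Phi_\ell$.
>
> **(III)** A move at a level $s\ge\ell$ does not raise $\Phi_\ell$.
>
> **(IV)** At a level $s\ge\ell$, a load or unload lowers $\Phi_\ell$ by at least $\epsilon/4$, and an Add of $u$ lowers it by at least $(\lambda-2)\rho_s(u)$.

**Lemma 3.8.** *Properties (I)–(IV) hold.*

*Proof.* On an arrival, the new bundles have total rent at most $2M_g$. A new job $j$ contributes nothing to $R_s$ for $s>k_j$, since $b_j\in C_{k_j}$. Lemma 2.2(4) now gives (I). A departure deletes nonnegative terms, which gives (II).

A load frees $\epsilon/4$ and can only enlarge contexts. An unload frees $\epsilon/4$ and affects no $R_s$. An Add lowers $R_s$ by at least $\lambda\rho_s(u)$ and creates at most $2\rho_s(u)$ of other potential. This proves (IV).

An advance pays its loss from its toll. A settle only moves potential to a higher level.

Finally, consider a Replace of $A$ by $A'$ at level $s$. It changes no context, because the old copies are complete and become loose at position $s$, while the new ones are incomplete. By (3.4), the potential changes by at most
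$$(1+\epsilon/4)\,V_{s,a}(A')-(1-\epsilon/2)\,V_{s,a}(A).$$
This is nonpositive because $(1-\epsilon/2)(1+\epsilon)\ge1+\epsilon/4$. ∎

**Lemma 3.9.** *Algorithm 1 meets the time bound of Theorem 3.1.*

*Proof.* Each existing copy holds potential at least $\epsilon/4$, and each vanished copy has consumed at least $\epsilon/4$. By Lemma 3.8 with $\ell\to-\infty$, only $O_\beta(\sum_{s\le t}\mu_{g_s})$ copies are created up to step $t$.

All gains at step $s$ are at most $24\lambda f^{(s)}(\mathcal N)$, while rents at level $\ell$ exceed $c_{\min}\beta^{-\ell}$. So only polynomially many levels, ending at $\ell^*$, can hold a copy or offer a move. Each copy is released at most once and makes polynomially many Load and Walk moves. Each Add or Replace creates or releases a copy. Hence there are polynomially many moves, and each can be found in polynomial time. ∎

**Lemma 3.10 (Windows are Short).** *If $K$ is sufficiently large, then $K\|D\|+\lambda\|X\|=O(\lambda\|Z\|)$.*

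*Proof.* Let $\Phi^0_\ell$ be the value of $\Phi_\ell$ at the start of $W_\ell$. At that moment no load is pending at levels $s\ge\ell$, and Lemma 3.4 gives
$$R_s+\sum_a\rho_s(A_{s,a})\le\sum_aV_{s,a}(A_{s,a})\le2q(\omega\zeta_s+F_s),\qquad F_{s+1}\le\zeta_s.$$
Sum over $s\ge\ell$, and bound the reserves using (3.4) and Lemma 3.6. With Lemma 3.5 and $\omega=O(\lambda)$, this gives
$$\Phi^0_\ell\le O(\lambda)\sum_{s\ge\ell}Z_s+O(Z_{\ell-1}/\beta)+L_\ell+O_\beta(D_{\ell-1}).\tag{3.5}$$

The first event of $W_\ell$ may be a move at a level below $\ell$. It is not a settle, so it can raise $\Phi_\ell$ only if it is an advance from a position $x\ge\ell-1$. There are two cases.

- If $x>\ell-1$, the loss is at most $2\Phi^0_\ell$, by (3.1) and (3.2).
- If $x=\ell-1$, then level $\ell-1$ is saturated by Observation 3.2. By (3.2) and Lemmas 3.4(1) and 3.5(1), the loss is at most $2qZ_{\ell-1}/\beta+O_\beta(D_\ell)$.

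At every later moment of $W_\ell$, some move is available at a level $s\ge\ell$. So all later moves are made at such levels, and every update in $W_\ell$ is followed by its full budget of loads and unloads. Since $\Phi_\ell\ge0$ at the end, Properties (I)–(IV) yield
$$\frac\epsilon4KD_\ell+(\lambda-2)X_\ell\le3\Phi^0_\ell+2qZ_{\ell-1}/\beta+O_\beta(D_\ell).$$
Substitute (3.5), multiply by $\beta^\ell$, and sum over $\ell$:
$$\frac\epsilon4K\|D\|+(\lambda-2)\|X\|\le O(\lambda\|Z\|)+O_\beta(\|D\|).$$
As $\|D\|$ is finite, the left side absorbs the last term once $K$ is large. ∎

*Proof of Theorem 3.1.* Feasibility and running time are Lemmas 3.3 and 3.9.

The recourse at step $t$ is $O_\epsilon(\mu_{g_t})$. A function $g$ has at most $\min\{M_g,\,2+\log_\beta(c_{\max}/c_{\min})\}$ jobs, so this is the claimed bound in both modes.

By Lemma 3.10, $\|X\|=O(\|Z\|)$. For large $K$, the term $O_\beta(\|D\|)$ in Lemma 3.7 is at most $\|Z\|$. By the choice of $\Gamma$,
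$$(q+1)\omega=(1+\epsilon)(1+\alpha)\lambda+O(\ln\lambda).$$
So for large $\beta$, Lemmas 3.7 and 2.3 give
$$c(S_t)\le(1+\epsilon)^3(1+\alpha)\,\lambda\|Z\|\le(1+\epsilon)^3(1+\alpha)\big(\ln\Delta+O_\beta((1+\ln\Delta)^\gamma)\big)\,c(\mathrm{Opt}).$$
Since $\gamma<1$, the error term is at most $\epsilon\ln\Delta+O_\epsilon(1)$. As $\epsilon\to0$, the coefficient of $\ln\Delta$ tends to $2$ in mode (a) and to $1$ in mode (b). Rescaling $\epsilon$ completes the proof. ∎
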